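\documentclass[leqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Conventions and Notations}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Selfcoincidences and the Wecken condition]{Selfcoincidences and the Wecken condition: a direct proof of Koschorke's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koschorke's theorem on the Wecken condition compares three properties of a map $f$ from a sphere to a manifold $N$: that a small deformation moves $f$ off itself, that some deformation does, and that the strong Nielsen number of $(f,f)$ vanishes. We prove the full theorem by working directly with sections of $f^*TN$. The proof uses no Thom spaces over loop spaces, no EHP-sequence and no tables of homotopy groups.

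For projective targets the argument reduces to an orthogonal projection. This also gives a stronger statement: if a map from any closed manifold to any Grassmannian can be deformed off itself, then an arbitrarily small deformation suffices.
\end{abstract}

\subjclass[2020]{Primary 55M20; Secondary 54H25, 55Q40}
\keywords{Selfcoincidence, Nielsen number, Wecken condition, Grassmannian}

\maketitle

\section{Introduction and discussion of results}

A vector field without zeros on a manifold $N$ pushes every map into $N$ off itself. In the absence of such a field we face the following question.

\medskip
\emph{When can a map $f\colon S^m\to N$ be deformed away from itself, and which invariants detect this?}
\medskip

Given maps $f_1,f_2\colon M^m\to N^n$, put
\[
C(f_1,f_2)=\{x\in M\mid f_1(x)=f_2(x)\}.
\]
Let $MC(f_1,f_2)$ and $MCC(f_1,f_2)$ be the least number of points and of pathcomponents, respectively, which this set can have when both maps vary in their homotopy classes. The pair is \emph{loose} if the set can be made empty. Following \cite{DG}, we call $(f,f)$ \emph{loose by small deformation} if, for every metric on $N$ and every $\varepsilon>0$, some $\varepsilon$-approximation of $f$ has no coincidence with $f$.

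Koschorke \cite{K5} compares the minimum numbers with four Nielsen numbers
\[
N^\#\ \ge\ \tilde N\ \ge\ N\ \ge\ N^{\Z}\ \ge\ 0
\]
(see section \ref{sec:2}). For $M=S^m$ the comparison involves two homomorphisms
\[
\pi_m(N)\xrightarrow{\ \partial_N\ }\pi_{m-1}(S^{n-1})\xrightarrow{\ E\ }\pi_m(S^n).
\]
Here $\partial_N$ is the boundary homomorphism of the unit tangent bundle $STN\to N$ (taken to be zero if $m=1$), and $E$ is the suspension.

\begin{defn}[{\cite[1.18]{K5}}]
The pair $(m,N)$ satisfies the \emph{Wecken condition} if $\partial_N(\pi_m(N))\cap\ker E=0$.
\end{defn}

Our aim is a simple proof of the following result, which is the central criterion of \cite{K5}.

\begin{thm}[Koschorke {\cite[Theorem 1.19]{K5}}]\label{thm:main}
Let $N$ be a smooth connected $n$-manifold without boundary and let $[f]\in\pi_m(N)$, where $m,n\ge1$. Consider the conditions
\begin{enumerate}[\rm(i)]
\item $\partial_N[f]=0$;
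\item $(f,f)$ is loose by small deformation;
\item $(f,f)$ is loose, that is, $MCC(f,f)=0$;
\item $N^\#(f,f)=0$;
\item $E\partial_N[f]=0$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[\rm(a)]
\item $MC(f,f)=MCC(f,f)$. This number and the four Nielsen numbers of $(f,f)$ lie in $\{0,1\}$.
\item $\mathrm{(i)}\Leftrightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(iv)}\Leftrightarrow\mathrm{(v)}$.
\item $\mathrm{(iii)}\Rightarrow\mathrm{(ii)}$ if $\pi_1(N)\ne0$, or if $N=\K P(n')$ with $n'\ge2$ and $\K=\R,\C$ or $\mathbb H$.
\item $\mathrm{(iv)}\Rightarrow\mathrm{(iii)}$ if $N=S^n/G$ for a free smooth action of a finite group $G\not\cong\Z_2$.
\item The five conditions are equivalent for all $f\colon S^m\to N$ if and only if $(m,N)$ satisfies the Wecken condition. In that case
\[
MC(f,f)=MCC(f,f)=N^\#(f,f).
\]
\item The Wecken condition is satisfied if $N$ is noncompact, if $\chi(N)=0$, if $n$ is odd, if $m<2n-2$, or if $m\le n+4$ and $(m,n)\ne(10,6)$.
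\end{enumerate}
\end{thm}

\begin{example}\textbf{Grassmannians.}
The projective case of (c) turns out not to depend on the domain being a sphere. Let $G_{r,k}(\K)$ be the manifold of $k$-dimensional subspaces of $\K^r$, where $0<k<r$ and $\K=\R,\C$ or $\mathbb H$.
\end{example}

\begin{thm}\label{thm:grass}
Let $M$ be any closed manifold and $f\colon M\to G_{r,k}(\K)$ any map. If $(f,f)$ is loose, then it is loose by small deformation.
\end{thm}

We know of no earlier reference for this statement. For $m<2n-2$ its conclusion was known for all closed targets \cite[2.2]{K1}.

\medskip
The equivalence of (i) and (ii) goes back to Dold and Gon\c calves \cite{DG}. An earlier form of Theorem \ref{thm:main} is \cite[1.15]{K3}, and its proof is distributed over \cite{K2}, \cite[\S5]{K4} and \cite[\S5]{K5}. We keep Koschorke's starting point, a section of $f^*TN$ with one zero and its index \cite[5.1, 5.7]{K4}. The subsequent steps change as follows.

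\begin{enumerate}[1.]
\item For (iv)$\Leftrightarrow$(v), \cite[5.6--5.7]{K4} builds on \cite[\S6]{K2}, where a bordism set is identified with $\pi_m(S^n\wedge(\Omega N)^+)$. We only need that a nullbordism misses some segment $\{q\}\times[0,1]$. General position is used in the same spirit in \cite[\S5]{K1} and \cite[\S3]{K3}.
\item For $N=S^n$, \cite{K5} invokes the computation of $MCC$ and $N^\#$ for all pairs of maps between spheres \cite[1.12]{K2}. We push $f$ through the distance $\pi$ along the section with one zero.
\item For projective spaces, \cite{K5} compares the homotopy sequences of $STN$, of a configuration space and of a Hopf fibration. We write down the required section.
\item For $\pi_1(N)\ne0$ we retain two ideas from \cite[1.22]{K5}: the configuration space bundle, and the use of two punctures in the universal cover. A quadratic map replaces the isotopy and the retraction onto a wedge used there.
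\item For (f), \cite{K5} uses the EHP-sequence and Toda's tables. Freudenthal's theorem and the group structures of $S^1$ and $S^3$ suffice.
\end{enumerate}

\begin{con}
Manifolds $M,N$ are smooth, connected and without boundary, $M$ is compact, and $N$ carries a complete Riemannian metric. The symbol $\sim$ means homotopic. A map from a sphere which is freely nullhomotopic is also nullhomotopic relative to a base point, so we omit base points in vanishing statements. Besides elementary bundle theory and transversality we use four classical facts.
\begin{enumerate}[(F1)]
\item (Pontryagin; see \cite[\S7]{Mi}.) Let $\varphi\colon S^m\to S^n$ be smooth near $\varphi^{-1}(y)$, with $y$ a regular value. Then $\varphi$ is nullhomotopic if and only if the framed submanifold $\varphi^{-1}(y)$ bounds a compact framed submanifold of $S^m\times[0,1)$.
\item (Fadell and Neuwirth \cite{FN}.) If $\Delta$ denotes the diagonal, the first projection $N\times N-\Delta\to N$ is a locally trivial bundle.
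\item (Freudenthal; see \cite[4.24]{Ha}.) The map $E\colon\pi_{m-1}(S^{n-1})\to\pi_m(S^n)$ is bijective for $m<2n-2$.
\item If $N$ is noncompact, or closed with $\chi(N)=0$, then $N$ has a vector field without zeros. This applies whenever $n$ is odd.
\end{enumerate}
\end{con}

\section{Looseness obstructions}\label{sec:2}

We first recall the definition of $N^\#$ from \cite[\S2]{K2}. Call $(f_1,f_2)\colon M\to N\times N$ \emph{generic} if it is smooth and transverse to $\Delta$. Then $C=C(f_1,f_2)$ is a closed submanifold of codimension $n$. The derivative gives it a \emph{twisted framing}, that is, an isomorphism of its normal bundle with $f_1^*TN|C$. Constant paths give a \emph{lifting} of the inclusion $C\subset M$ to
\[
\mathcal E(f_1,f_2)=\{(x,\theta)\mid x\in M,\ \theta\text{ a path in }N\text{ from }f_1(x)\text{ to }f_2(x)\}.
\]
The pathcomponents of $\mathcal E(f_1,f_2)$ divide $C$ into \emph{Nielsen classes}. A class is \emph{inessential} if it bounds a compact submanifold $W\subset M\times[0,1)$ over which the twisted framing and the lifting extend. The number of the remaining classes is $N^\#(f_1,f_2)$.

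An arbitrary pair is first replaced by a homotopic generic one. The result is independent of this choice, because the coincidence set of a generic homotopy is a bordism of these data \cite[1.2(i)]{K2}. The numbers $\tilde N$, $N$ and $N^\Z$ count the classes detected by successively weaker bordism and homology invariants \cite[3.2]{K5}. By definition they are therefore at most $N^\#$.

\medskip
Now let $f\colon M\to N$ and $\xi=f^*TN$. For a section $v$ of $\xi$ put
\[
f_v(x)=\exp_{f(x)}v(x).
\]
The maps $f_{tv}$, $0\le t\le 1$, show that $f\sim f_v$. Fix $\delta>0$ below the injectivity radius at all points of $f(M)$. If $|v|<\delta$ everywhere, then $C(f,f_v)$ is the zero set of $v$.

\begin{lem}[{\cite{DG}}]\label{lem:small}
The pair $(f,f)$ is loose by small deformation if and only if $\xi$ has a section without zeros. This property depends only on the homotopy class of $f$, and it implies that $(f,f)$ is loose.
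\end{lem}

\begin{proof}
If $v$ has no zeros, use the maps $f_{\varepsilon v}\sim f$, which tend uniformly to $f$ as $\varepsilon\to0$. Conversely, every map closer than $\delta$ to $f$ has the form $f_v$ with $|v|<\delta$. Finally, homotopic maps induce isomorphic bundles.
\end{proof}

Write $S^m=D\cup D'$ as the union of two hemispheres. We regard $D$ as the unit ball, bounded by the equator $S^{m-1}$.

\begin{lem}\label{lem:section}
Let $B\to S^m$ be a bundle with pathconnected fibre $F$, given as $D\times F$ over $D$. Let $b$ be a section over $D'$. Then $B$ has a global section if and only if $b|S^{m-1}\colon S^{m-1}\to F$ is nullhomotopic.
\end{lem}

\begin{proof}
A nullhomotopy extends $b$ over $D$. Conversely, $B$ is trivial over the contractible space $D'$ and $F$ is pathconnected, so any global section is homotopic to $b$ over $D'$. Its restriction to the equator extends over $D$.
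\end{proof}

\section{Selfcoincidences}

In this section we prove parts (a) and (b) of Theorem \ref{thm:main}.

If $n=1$, then $TN$ is trivial. If $m=1<n$, the rank of $\xi$ exceeds the dimension of its base. In both cases $\partial_N=0$ and $\xi$ has a section without zeros. So all five conditions hold, all six numbers vanish, and the whole theorem is true. \emph{From now on let $m,n\ge2$.}

After a homotopy, $f\colon S^m\to N$ is smooth and maps $D$ to the base point $y_0$. Identify $T_{y_0}N$ isometrically with $\R^n$, so that $\xi|D=D\times\R^n$. Choose a smooth unit section $u$ of $\xi$ over $D'$, and let
\[
\alpha=u|S^{m-1}\colon S^{m-1}\to S^{n-1}.
\]
Since $u$ lifts $f|D'$ to $STN$, the definition of the boundary homomorphism gives $[\alpha]=\pm\partial_N[f]$. Extend $u$ to a continuous section $v_0$ of $\xi$ by
\[
v_0(rz)=r\,\alpha(z),\qquad 0\le r\le1,\quad z\in S^{m-1}.
\]
It has exactly one zero.

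Next fix $y\in S^n$ and identify $T_yS^n$ isometrically with $\R^n$. Define $\sigma\colon\R^n\to S^n$ by $\sigma(w)=\exp_y(\pi w)$ for $|w|\le1$ and $\sigma(w)=-y$ for $|w|\ge1$. Every section $v$ of $\xi$ which extends $u$ determines a map
\[
\hat v\colon S^m\to S^n,\qquad \hat v|D=\sigma\circ v,\qquad \hat v|D'\equiv-y.
\]
Linear interpolation gives $\hat v\sim\hat v_0$. Moreover
\[
\hat v_0(rz)=\cos(\pi r)\,y+\sin(\pi r)\,\alpha(z)
\]
is the suspension of $\alpha$. Hence
\begin{equation}\label{eq:susp}\tag{$*$}
[\hat v]=\pm E\partial_N[f].
\end{equation}

\begin{prop}\label{prop:nielsen}
$N^\#(f,f)$ equals $0$ if $E\partial_N[f]=0$, and equals $1$ otherwise.
\end{prop}

\begin{proof}
Choose a smooth extension $v$ of $u$ which is transverse to the zero section. For small $\varepsilon>0$ the pair $(f,f_{\varepsilon v})$ is generic, and its coincidence set
\[
C=v^{-1}(0)=\hat v^{-1}(y)
\]
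lies in the interior of $D$. The twisted framing of $C$ and the framing induced by $\hat v$ are both nonzero constant multiples of $dv$. Such factors do not affect the existence of a nullbordism.

The lifting of $C$ extends to all of $S^m$, by
\[
x\longmapsto\bigl(x,\ t\mapsto f_{t\varepsilon v}(x)\bigr).
\]
So there is at most one Nielsen class, and its lifting extends over every nullbordism.

Now let $W\subset S^m\times[0,1)$ be any compact submanifold bounded by $C$. Since $\dim W=m-n+1<m$, the projection of $W$ to $S^m$ misses some interior point $q$ of $D'$. The bundle $\xi$ is trivial over $S^m-\{q\}$. As $D$ is a retract of this space, the trivialization can be chosen to extend the given one over $D$. It converts twisted framings of $W$ into ordinary framings and conversely, and it changes nothing along $C$.

Thus $N^\#(f,f)=0$ precisely if $\hat v^{-1}(y)$ is framed nullbordant. By (F1) and \eqref{eq:susp} this means $E\partial_N[f]=0$.
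\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), (b)]
For small $\varepsilon>0$ the maps $f$ and $f_{\varepsilon v_0}$ have a single coincidence. So $MCC(f,f)\le MC(f,f)\le1$, and each of these numbers vanishes exactly when $(f,f)$ is loose. Proposition \ref{prop:nielsen} bounds the Nielsen numbers by $1$. This proves (a).

Apply Lemma \ref{lem:section} to the unit sphere bundle of $\xi$ and to $b=u$. Together with Lemma \ref{lem:small} it gives (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii). A coincidence free pair stays so under smooth approximation and has no Nielsen classes, whence (iii)$\Rightarrow$(iv). Proposition \ref{prop:nielsen} gives (iv)$\Leftrightarrow$(v).
\end{proof}

\section{Wecken theorems}

It remains to establish the converse implications. We begin with Grassmannians, where $M$ may be any closed manifold.

\begin{proof}[Proof of Theorem \ref{thm:grass}]
Let $\gamma$ be the tautological bundle, so that $TG_{r,k}(\K)\cong\Hom_\K(\gamma,\gamma^\perp)$. Let $f_1\sim f\sim f_2$ have no coincidences. As $f_1\sim f_2$, there is a $\K$-linear bundle isomorphism $\phi\colon f_1^*\gamma\to f_2^*\gamma$. Define
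\[
v(x)\colon\ f_1(x)\xrightarrow{\ \phi_x\ }f_2(x)\xrightarrow{\ \text{orthogonal projection}\ }f_1(x)^\perp .
\]
If $v(x)=0$, then $f_2(x)\subset f_1(x)$, and the two $k$-planes are equal. This is excluded, so $v$ is a section of $f_1^*TG_{r,k}(\K)$ without zeros. Now apply Lemma \ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Projective spaces are the case $k=1$ of Theorem \ref{thm:grass}. So assume $\pi_1(N)\ne0$, and let $f_1\sim f\sim f_2$ have no coincidences. We show that $\alpha$ is nullhomotopic.

By (F2), a homotopy from $f_1$ to $f$ lifts to a homotopy of $(f_1,f_2)$ in $N\times N-\Delta$ (compare \cite{Br}). Hence the pulled back bundle
\[
B=\{(x,x')\in S^m\times N\mid x'\ne f(x)\}
\]
has a section. Over $D$ it equals $D\times(N-\{y_0\})$, and its fibre is pathconnected because $n\ge2$. Apply Lemma \ref{lem:section} to the section $f_{\varepsilon u}$ over $D'$, where $0<\varepsilon<\delta$. It shows that $\exp_{y_0}(\varepsilon\alpha)$ extends to a map $D\to N-\{y_0\}$.

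Lift this extension to the universal cover $\tilde N$. On the connected boundary of $D$ the lift equals $\exp_a(\varepsilon\alpha)$ for some point $a$ above $y_0$. There is a second point $a'$ above $y_0$, and the lift misses both. So $\exp_a(\varepsilon\alpha)$ is nullhomotopic in $\tilde N-\{a,a'\}$.

Choose an open subset $U\cong\R\times\R^{n-1}$ of $\tilde N$ in which $a=(1,0)$ and $a'=(-1,0)$, for instance a tubular neighbourhood of an open arc through both points. The map
\[
\Phi\colon U\to\R\times\R^{n-1},\qquad \Phi(t,w)=(t^2+|w|^2-1,\ w),
\]
vanishes only at $a$ and $a'$, and $\Phi/|\Phi|$ tends to $(1,0)$ at infinity. Extending $\Phi/|\Phi|$ by this constant outside $U$, we obtain a continuous map
\[
\rho\colon\tilde N-\{a,a'\}\to S^{n-1}.
\]
The derivative $A=d\Phi_a$ is invertible. Letting $\varepsilon$ tend to $0$ deforms the nullhomotopic map $\rho\circ\exp_a(\varepsilon\alpha)$ into $A\alpha/|A\alpha|$. Therefore $\alpha$ is nullhomotopic. This is (i), and (ii) follows.
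\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
If $\#G\ge3$, then $\#G\cdot\chi(N)=\chi(S^n)\in\{0,2\}$ forces $\chi(N)=0$. By (F4) and Lemma \ref{lem:small}, $(f,f)$ is loose.

If $G$ is trivial, give $N=S^n$ the round metric and take $y=y_0$. Then $f_{\pi v_0}$ equals $-f$ on $D'$ and $\hat v_0$ on $D$. Assume (iv), and hence (v). By \eqref{eq:susp}, $\hat v_0|D$ is homotopic relative to $\partial D$ to the constant map $-y_0=-f|D$. Thus $f\sim f_{\pi v_0}\sim-f$, and $-f$ has no coincidence with $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(e), (f)]
By (b), the five conditions are equivalent exactly when (v) implies (i). To require this for all $[f]$ is the Wecken condition. The three numbers in (e) then vanish together, so they are equal by (a).

If $N$ is noncompact, or $\chi(N)=0$, or $n$ is odd, then $STN\to N$ has a section by (F4), and $\partial_N=0$. In the other cases of (f) we may assume that $n$ is even, and we show that $E$ is injective. For $m<2n-2$ this is (F3). If $2n-2\le m\le n+4$, then $n\in\{2,4\}$ or $(m,n)=(10,6)$.

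For $n\in\{2,4\}$ the sphere $S^{n-1}$ is a group, and the Hopf bundle over $S^n$ is the principal bundle clutched by the identity of $S^{n-1}$. Its pullback along the suspension of a map $\beta\colon S^{m-1}\to S^{n-1}$ is clutched by $\beta$. If $E[\beta]=0$, this pullback is trivial, and so $[\beta]=0$.
\end{proof}

\begin{thebibliography}{K5}

\bibitem[Br]{Br} R. Brooks, \emph{On removing coincidences of two maps when only one, rather than both, of them may be deformed by a homotopy}, Pacific J. Math. \textbf{40} (1972), 45--52.

\bibitem[DG]{DG} A. Dold and D. L. Gon\c calves, \emph{Self-coincidence of fibre maps}, Osaka J. Math. \textbf{42} (2005), 291--307.

\bibitem[FN]{FN} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[K1]{K1} U. Koschorke, \emph{Selfcoincidences in higher codimensions}, J. Reine Angew. Math. \textbf{576} (2004), 1--10; arXiv:math/0606033.

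\bibitem[K2]{K2} U. Koschorke, \emph{Nonstabilized Nielsen coincidence invariants and Hopf--Ganea homomorphisms}, Geom. Topol. \textbf{10} (2006), 619--666; arXiv:math/0606025.

\bibitem[K3]{K3} U. Koschorke, \emph{Selfcoincidences and roots in Nielsen theory}, J. Fixed Point Theory Appl. \textbf{2} (2007), 241--259; arXiv:1002.3613.

\bibitem[K4]{K4} U. Koschorke, \emph{Minimizing coincidence numbers of maps into projective spaces}, Geom. Topol. Monogr. \textbf{14} (2008), 373--391; arXiv:math/0606024.

\bibitem[K5]{K5} U. Koschorke, \emph{Minimum numbers and Wecken theorems in topological coincidence theory.~I}, J. Fixed Point Theory Appl. \textbf{10} (2011), 3--36; arXiv:1305.1664.

\bibitem[Mi]{Mi} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\end{thebibliography}

\end{document}
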